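\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\F}{\mathcal F}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{Nm}

\begin{document}
\begin{center}
{\large\bf Hecke-Rogers series and the irrationality of the values\\[5pt]
of Ramanujan's mock theta functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 5mm
\noindent{\bf Abstract.} In 2007, Mingarelli proved that the third order mock theta functions and some of the fifth order ones are irrational at $q=\pm1/2,\pm1/3,\ldots$. He left open the other functions of order five and all those of higher order. We prove irrationality for all seventeen functions in Ramanujan's last letter and for the fourteen further functions of orders three, six and ten in the lost notebook. We also prove linear independence results, and we allow $1/q$ to be any Pisot number. These results follow from a general theorem on the values of Hecke-Rogers series. Combining this theorem with the Bailey transform and Warnaar's conjugate Bailey pair, we extend the irrationality to infinite families.

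\section{Introduction}

The subject of this paper is the arithmetic nature of the values of mock theta functions. Ramanujan's last letter lists seventeen such functions: four of order three, ten of order five and three of order seven. Two of them are
\[
\chi_0(q)=\sum_{n=0}^\infty\frac{q^n}{(q^{n+1};q)_n},\qquad
\F_0(q)=\sum_{n=0}^\infty\frac{q^{n^2}}{(q^{n+1};q)_n}.
\]
As usual, we write
\[
(a;q)_n=\prod_{j=0}^{n-1}(1-aq^j),\qquad (a_1,\ldots,a_k;q)_n=(a_1;q)_n\cdots(a_k;q)_n,
\]
where $n=\infty$ is allowed. The lost notebook contains three more functions of order three, seven of order six \cite{AH} and four of order ten \cite{Choi1,Choi2}. All thirty-one functions are defined in Section 5.

Mingarelli \cite{Min} showed that the seven third order functions and the fifth order functions $f_0,f_1,F_0,F_1$ are irrational at $q=1/p$ for every integer $p$ with $|p|\ge2$. He did the same for the two auxiliary series $\Phi,\Psi$ of the mock theta conjectures. He pointed out that his method fails for the remaining fifth order functions and for the higher orders. He also noted that the mock theta conjectures do not help, because they lead to sums of irrational numbers.

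The difficulty can be seen in $\F_0(1/p)$. Its $n$th term has size about $|p|^{-n^2}$ and denominator about $|p|^{3n^2/2}$, so the partial sums are poor approximations. General results on $q$-hypergeometric series, such as \cite{Bez,Sti} and the recent \cite{KY}, require a term ratio of special shape. They may cover some individual functions on the list, but we know of no earlier result for $\chi_0$, $\chi_1$ or the seventh order functions.

We settle the problem for a larger set of points. Call an algebraic integer $p$ a \emph{Pisot base} if $|p|>1$ and all its conjugates other than $p$ and $\bar p$ have modulus less than one. Examples are the integers with $|p|\geq 2$, the Pisot numbers and their negatives, and $1+i$.

\begin{thm}\label{main}
Let $f$ be any of the thirty-one mock theta functions above, and let $p$ be a Pisot base. Then $f(1/p)\notin\Q(p)$. In particular, $f(q)$ is irrational for $q=\pm1/2,\pm1/3,\ldots$.
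\end{thm}

In the next statement, the subscripts $6$ and $10$ indicate the order.

\begin{thm}\label{indep}
Let $p$ be a Pisot base, and take any one of the five lists
\begin{gather*}
\{f_0,f_1,\chi_0,\chi_1,\F_0,\F_1,\F_2\},\qquad
\{\psi_0,\psi_1,\rho_6,\sigma_6,\phi_{10},\psi_{10}\},\\
\{\phi_6,\psi_6,\lambda_6,\mu_6,X_{10},\chi_{10}\},\qquad
\{F_0,F_1\},\qquad\{\phi_0,\phi_1\}.
\end{gather*}
Then $1$ and the values at $q=1/p$ of the functions in the list are linearly independent over $\Q(p)$.
\end{thm}

Our starting point is the work of Ji and Zhao \cite{JZ} on Garvan's identities \cite{Gar1} for the universal mock theta functions. They showed that the Bailey transform, with a conjugate Bailey pair of Warnaar \cite{War}, turns the product of a theta function and an Eulerian series into a Hecke-Rogers double sum. What matters for us is that the quadratic forms in these sums do not represent zero. A rational value of the Eulerian series therefore gives a zero of a power series most of whose coefficients vanish. The Appell-Lerch expansions of mock theta functions involve forms that do represent zero, and our argument does not apply to them.

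We now describe the series that we can treat. Rational exponents are allowed. A \emph{unary series} is a finite $\C$-linear combination of series
\[
\sum_{n=0}^\infty n^eq^{an^2+bn+c}\qquad(e\in\{0,1\},\ a,b,c\in\Q,\ a>0).
\]
This class contains the monomials, and the partial theta series with periodic coefficients. A \emph{sector sum} is a series
\begin{equation}\label{sector}
\sideset{}{'}\sum_{v\in C\setminus\{0\}}w(v)q^{Q(v)}
\end{equation}
with the following data.
\begin{itemize}
\item $Q$ is a rational binary quadratic form whose discriminant is not the square of a rational number. It may be definite or indefinite.
\item $C\subset\R^2$ is the closed cone spanned by two linearly independent vectors, and $Q>0$ on $C\setminus\{0\}$.
\item $w$ is a complex function which, for some positive integer $M$, vanishes outside $M^{-1}\Z^2$ and is invariant under translation by $M\Z^2$.
\end{itemize}
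The prime means that the terms on the two boundary rays are halved. We say that $A\in\Z((q))$ is a \emph{Hecke-Rogers series with core} $\Theta$ if
\begin{equation}\label{core}
A=q^{-\kappa}\Theta+U,
\end{equation}
where $\kappa\in\Q$, $\Theta$ is a finite sum of sector sums, and $U$ is a unary series.

\begin{thm}\label{general}
Let $p$ be a Pisot base and $K=\Q(p)$. Let $\mathcal U$ be the $K$-span of the values at $1/p$ of the unary series in $\Z((q))$. Suppose that $A_1,\ldots,A_m$ are Hecke-Rogers series whose cores are linearly independent over $\C$. Then $A_1(1/p),\ldots,A_m(1/p)$ are linearly independent over $K$ modulo $\mathcal U$.
\end{thm}

The use of gaps to prove irrationality goes back to Chowla \cite{Cho} and Erd\H os \cite{Erd}. Duverney \cite{Duv} applied it to the square of a theta function, using the gaps between sums of two squares, and this is the closest precedent for Theorem \ref{general}. Versions of the gap method for algebraic bases appear in \cite{DST,KST}. Andrews, Dyson and Hickerson \cite{ADH} used a real quadratic field to show that a Hecke-Rogers series is lacunary.

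Gaps alone are not enough here, since the coefficients have both signs and sums attached to different quadratic fields can cancel. We show that a fixed nonzero coefficient recurs in the middle of arbitrarily long gaps. The recurrence is modelled on Serre's use of primes for which the Hecke operator acts as multiplication by $2$ \cite{Ser}, but it requires no modularity.

Finally, we obtain infinite families.

\begin{thm}\label{family}
Let $\varepsilon:\Z\to\Z$ be periodic and not identically zero. Let $\lambda>0$ be a rational number such that $1-2\lambda$ is not the square of a rational number. Let $(\alpha_n,\beta_n)$ be the Bailey pair relative to $q$ with
\begin{equation}\label{alpha}
\alpha_n=\varepsilon(n)q^{\lambda n(n+1)-n}\frac{1-q^{2n+1}}{1-q},
\end{equation}
and put
\[
B(z;q)=\sum_{n=0}^\infty\frac{(q;q)_{2n}\,q^n\beta_n}{(zq;q)_n(z^{-1}q;q)_n}.
\]
Suppose that $z+z^{-1}\in\{0,\pm1,\pm2\}$, and that $b$ is a positive integer with $b\lambda n(n+1)\in\Z$ whenever $\varepsilon(n)\ne0$. Then for every Pisot base $p$, the value of the Laurent series $B(z;q^b)$ at $q=1/p$ is not in $\Q(p)$.
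\end{thm}

A step along the Bailey chain replaces $\lambda$ by $\lambda+1$, and so preserves the hypotheses. In particular, the theorem applies for every $k$ to the multiple series in \cite[Theorems 1.3 and 1.5]{JZ}, where $(\lambda,b)=(k-\frac23,1)$ and $(k-\frac34,2)$ respectively.

Our method does not give transcendence, and it does not compare functions from different lists in Theorem \ref{indep}.

\section{Conjugate Bailey pairs and Hecke-Rogers series}

This section uses the Bailey transform to produce Hecke-Rogers series with nonzero cores. A Bailey pair $(\alpha_n,\beta_n)$ and a conjugate Bailey pair $(\delta_n,\gamma_n)$ relative to $q$ are defined by
\[
\beta_n=\sum_{r=0}^n\frac{\alpha_r}{(q;q)_{n-r}(q^2;q)_{n+r}},\qquad
\gamma_n=\sum_{r=n}^\infty\frac{\delta_r}{(q;q)_{r-n}(q^2;q)_{r+n}}.
\]
The Bailey transform is the identity $\sum\alpha_n\gamma_n=\sum\beta_n\delta_n$, obtained by interchanging the summations. We use the following case $a=z$, $b=z^{-1}q$ of \cite[Lemma 2.2]{JZ}, which rests on Warnaar's extension of the triple product identity \cite{War}.

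\begin{lem}\label{conj}
A conjugate Bailey pair relative to $q$ is given by
\begin{align*}
\delta_n&=(zq,z^{-1}q,q;q)_\infty\frac{(q;q)_{2n}q^n}{(zq;q)_n(z^{-1}q;q)_n},\\
\gamma_n&=\frac{(1-q)q^n}{1-q^{2n+1}}\sum_{r\in\Z}(-z)^rq^{r^2/2+|r|(n+1/2)}.
\end{align*}
\end{lem}

For the Bailey pair \eqref{alpha}, the sequence $\beta_n$ is bounded when $0<|q|<1$, and all the sums converge absolutely. The transform gives
\begin{equation}\label{BT}
(zq,z^{-1}q,q;q)_\infty B(z;q)=\sum_{n=0}^\infty\sum_{r\in\Z}\varepsilon(n)(-z)^rq^{\lambda n(n+1)+r^2/2+|r|(n+1/2)}.
\end{equation}

\begin{lem}\label{Bcore}
Under the hypotheses of Theorem \ref{family}, the product $\theta=(zq^b,z^{-1}q^b,q^b;q^b)_\infty$ is a unary series in $\Z[[q]]$, and $\theta B(z;q^b)$ is a Hecke-Rogers series with nonzero core.
\end{lem}

\begin{proof}
The number $z$ is a root of unity, and $z^r+z^{-r}\in\Z$ for all $r$. The first assertion follows from the triple product identity in the form
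\[
(zq,z^{-1}q,q;q)_\infty=\sum_{n=0}^\infty(-1)^n(z^{-n}+z^{1-n}+\cdots+z^n)q^{n(n+1)/2}.
\]
Let $Q(x,y)=\lambda x^2+xy+y^2/2$, which has discriminant $1-2\lambda$. The right side of \eqref{BT} is
\[
q^{-\lambda/4}\sideset{}{'}\sum_{n,r\ge0}\varepsilon(n)(-1)^r(z^r+z^{-r})q^{Q(n+1/2,\,r)},
\]
where the terms with $r=0$ are halved. The sum is a sector sum over the first quadrant. It is nonzero, because it has a unique term of lowest degree, given by $r=0$ and the least $n\geq0$ with $\varepsilon(n)\ne0$. Now replace $q$ by $q^b$.
\end{proof}

Take $\lambda=1/3$, and let $\varepsilon(n)=1,0,-1$ for $n\equiv0,1,2\pmod3$. Then $\beta_n=q^{n(n-1)}/(q;q)_{2n}$ by \cite[Lemma 2.3]{JZ}, and $B(z;q)$ is Dyson's rank function
\[
R(z;q)=\sum_{n=0}^\infty\frac{q^{n^2}}{(zq;q)_n(z^{-1}q;q)_n}=(1-z)\bigl(1+zg_3(z;q)\bigr),
\]
where
\[
g_3(z;q)=\sum_{n=0}^\infty\frac{q^{n(n+1)}}{(z;q)_{n+1}(z^{-1}q;q)_{n+1}}.
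\]
We also need the case where $z$ contains a power of $q$.

\begin{lem}\label{gcore}
Let $z=\zeta q^t$, where $\zeta$ is a root of unity and $t\in(0,1/2]$ is rational. Then $(z,z^{-1}q,q;q)_\infty\,g_3(z;q)$ has the form \eqref{core} with $\Theta\ne0$.
\end{lem}

\begin{proof}
The product $\theta=(z,z^{-1}q,q;q)_\infty$ is unary, so it suffices to consider $\theta\cdot(1+zg_3(z;q))$. By \eqref{BT}, this equals
\[
\sum_{n\ge0,\,r\ge0}\varepsilon(n)(-\zeta)^rq^{E_+(n,r)}+\sum_{n\ge0,\,r\ge1}\varepsilon(n)(-\zeta)^{-r}q^{E_-(n,r)},
\]
where, with $Q(x,y)=x^2/3+xy+y^2/2$,
\begin{align*}
E_\pm(n,r)&=\tfrac13n(n+1)+\tfrac12r^2+r(n+\tfrac12)\pm tr\\
&=Q(n+\tfrac12\pm3t,\ r\mp2t)+t^2-\tfrac1{12}.
\end{align*}
Replace the two ranges of summation by $n+\frac12\pm3t\ge0$, $r\mp2t\ge0$, and halve the boundary terms. This alters only terms on finitely many horizontal and vertical half-lines, so the change is a unary series. The result is $q^{t^2-1/12}\Theta$, where $\Theta$ is a sum of two sector sums.

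Since $Q$ increases in each variable on the first quadrant, each of the two new sums has a unique term of lowest degree. These terms are as follows.
\[
\begin{array}{c|cc|cc}
 &(n,r)&E_+&(n,r)&E_-\\\hline
0<t<1/6&(0,1)&1+t&(0,0)&0\\
t=1/6&(-1,1)&t&(0,0)&0\\
1/6<t<1/2&(-1,1)&t&(2,0)&2\\
t=1/2&(-1,1)&1/2&(2,-1)&1/2
\end{array}
\]
In the first three cases the degrees differ. In the last case both coefficients equal $\zeta/2$. Hence $\Theta\ne0$.
\end{proof}

\section{Isolated coefficients of Hecke-Rogers series}

Here we find nonzero coefficients that are surrounded by long runs of zeros. Implied constants may depend on the series under discussion, and $x$ is large. We use two classical theorems.

\medskip\noindent{\bf Hecke's equidistribution theorem} (\cite{Hec}; see \cite[Chapter XV, \S5]{Lang}). {\it Let $L$ be a number field of degree $d$, let $m\ge1$ be an integer, and let $V$ be a neighbourhood of $1$ in $L\otimes\R$. There are $\gg x/\log x$ prime ideals of norm at most $x$ that have a generator $\Pi\equiv1\pmod m$ with $\Pi/|\Nm\Pi|^{1/d}\in V$.}

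\medskip\noindent{\bf The upper bound sieve} (\cite[Theorem 2.2]{HR}). {\it For each prime $s\le x^{1/4}$, choose $\nu(s)\le\min(2,s-1)$ residue classes modulo $s$. The number of positive integers up to $x$ that avoid all these classes is $\ll x\prod_s(1-\nu(s)/s)$, with an absolute constant.}

\medskip
Consider a sector sum \eqref{sector}, and let $k$ be the quadratic field generated by a square root of the discriminant of $Q$. Factoring $Q$ over $k$, we identify $\Q^2$ with $k$ so that
\[
Q(v)=a\Nm(v),\qquad a\in\Q^\times.
\]
After replacing $M$ by a multiple, we may assume that $w$ vanishes outside $M^{-1}\OO_k$ and is invariant under $M\OO_k$.

\begin{lem}\label{double}
Let $\Theta=\sum_tb(t)q^t$ be a finite sum of sector sums, and let $t_0>0$ be rational. Then $b(t_0\ell)=2b(t_0)$ for $\gg x/\log x$ primes $\ell\le x$.
\end{lem}

\begin{proof}
First let $\Theta$ be a single sector sum. Suppose that $\pi\in\OO_k$ has prime norm $\ell$ and that $\pi\equiv1\pmod{M^2}$. We claim that $b(t_0\ell)=2b(t_0)$ if $\ell$ is large enough and $e=\pi/\sqrt\ell$ is close enough to $1$ in $k\otimes\R$.

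Let $\pi'$ be the conjugate of $\pi$, and put $S_t=\{v\in M^{-1}\OO_k:Q(v)=t\}$. For large $\ell$, the ideals $(\pi)$ and $(\pi')$ are distinct, and $\ell$ divides the norm of $Mv$ exactly once for each $v\in S_{t_0\ell}$. Thus exactly one of $\pi,\pi'$ divides $Mv$, and $S_{t_0\ell}$ is the disjoint union of $\pi S_{t_0}$ and $\pi'S_{t_0}$. The congruence on $\pi$ gives $w(\pi v)=w(\pi'v)=w(v)$ for $v\in S_{t_0}$.

Let $\chi$ take the values $1$, $\frac12$ and $0$ on the interior, the boundary and the exterior of $C$. Since $\pi'/\sqrt\ell=e^{-1}$, the claim will follow from
\begin{equation}\label{chi}
\chi(ev)+\chi(e^{-1}v)=2\chi(v)\qquad(v\in S_{t_0}).
\end{equation}
Choose a closed sector $C'$ whose interior contains $C\setminus\{0\}$ and such that $Q>0$ on $C'\setminus\{0\}$. If $e$ is close to $1$, then $e^{\pm1}C\subset C'$, so both sides of \eqref{chi} vanish for $v\notin C'$. The set $S_{t_0}\cap C'$ is finite. For its points off the boundary of $C$, \eqref{chi} holds by continuity.

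It remains to consider $v$ on the boundary of $C$. We have $e\ne1$, because $\pi\ne\pi'$. If $k$ is imaginary, multiplication by $e$ is a small nontrivial rotation. If $k$ is real, it acts on $k\otimes\R=\R\times\R$ by $(v_1,v_2)\mapsto(e_1v_1,e_1^{-1}v_2)$ with $e_1\neq1$ close to $1$, and $v_1v_2\ne0$ because $Q(v)>0$. In both cases $ev$ and $e^{-1}v$ lie strictly on opposite sides of the ray through $v$. So both sides of \eqref{chi} equal $1$, and the claim is proved.

In general, let $L$ be the compositum of the quadratic fields that occur in $\Theta$, and take one $M$ for all the sector sums. Apply Hecke's theorem with $m=M^2$ and a small $V$. Only $O(\sqrt x)$ of the prime ideals have degree greater than one, and at most $[L:\Q]$ of them lie over any rational prime. Hence $\gg x/\log x$ primes $\ell\le x$ have the form $\ell=\Nm\Pi$ with $\Pi$ as in the theorem; the norm is positive because $V$ is small. For each $k$, the relative norm $\pi=\Nm_{L/k}\Pi$ has norm $\ell$ and is congruent to $1$ modulo $M^2$. Moreover $\pi/\sqrt\ell\in\Nm_{L/k}V$ is close to $1$. So the claim applies to all the sector sums at once.
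\end{proof}

\begin{lem}\label{sieve}
Fix a sector sum, a rational $t_0>0$, and an integer $D\geq1$ with $Dt_0\in\Z$. Let $h\in D^{-1}\Z$ with $0<|h|\le\log x$. The number of primes $\ell\le x$ for which $q^{t_0\ell+h}$ occurs in the sector sum is
\[
\ll\frac{x(\log\log x)^{1/2}}{(\log x)^{3/2}},
\]
uniformly in $h$.
\end{lem}

\begin{proof}
Let $\mathcal P$ be the set of primes $s$ that are inert in $k$ and satisfy $(\log x)^2<s\le x^{1/4}$. For large $x$, the numbers $a$, $D$, $Dt_0$ and $Dh$ are units at every $s\in\mathcal P$. A nonzero value of $Q=a\Nm$ has even valuation at such an $s$. Therefore, if $q^{t_0\ell+h}$ occurs, the integer $Dt_0\ell+Dh$ is either prime to $s$ or divisible by $s^2$.

The number of $\ell\le x$ for which the second case arises for some $s\in\mathcal P$ is at most
\[
\sum_{s\in\mathcal P}\Big(\frac x{s^2}+1\Big)\ll\frac{x}{(\log x)^2}.
\]
Each remaining prime $\ell>x^{1/4}$ avoids the class $0$ modulo every prime $s\le x^{1/4}$. It also avoids the nonzero class $-h/t_0$ modulo every $s\in\mathcal P$. By the sieve, the number of these $\ell$ is
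\[
\ll x\prod_{s\le x^{1/4}}\Big(1-\frac1s\Big)\prod_{s\in\mathcal P}\Big(1-\frac1s\Big)
\ll\frac x{\log x}\Big(\frac{\log\log x}{\log x}\Big)^{1/2}.
\]
The last step is Mertens' theorem for arithmetic progressions, since the inert primes fill half of the reduced classes modulo the discriminant of $k$.
\end{proof}

\begin{lem}\label{isolated}
Suppose that $A=\sum c(n)q^n\in\C((q))$ has the form
\[
A=\sum_{\kappa\in I}q^{-\kappa}\Theta_\kappa+U.
\]
Here $I\subset\Q\cap[0,1)$ is finite, $U$ is unary, and the $\Theta_\kappa$ are finite sums of sector sums, not all zero. Put $J=\lfloor(\log x)^{1/3}\rfloor$. Then there is a constant $c\ne0$, independent of $x$, such that $\gg x/\log x$ integers $N$ with $0\le N\ll x$ satisfy
\begin{equation}\label{iso}
c(N)=c,\qquad c(N+j)=0\quad(0<|j|\le J).
\end{equation}
\end{lem}

\begin{proof}
Choose $\kappa_0\in I$ and $t_0>0$ such that $q^{t_0}$ has a nonzero coefficient in $\Theta_{\kappa_0}$, and let $c$ be twice that coefficient. For the primes $\ell\le x$ that Lemma \ref{double} provides for $\Theta_{\kappa_0}$, put $N=t_0\ell-\kappa_0$. Then $q^N$ has coefficient $c$ in $q^{-\kappa_0}\Theta_{\kappa_0}$.

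Let $j$ be an integer with $|j|\le J$, and let $\kappa\in I$. The coefficient of $q^{N+j}$ in $q^{-\kappa}\Theta_\kappa$ is that of $q^{t_0\ell+h}$ in $\Theta_\kappa$, where $h=j+\kappa-\kappa_0$. As $I\subset[0,1)$, we have $h\ne0$ unless $(j,\kappa)=(0,\kappa_0)$. By Lemma \ref{sieve}, all the coefficients with $h\ne0$ vanish, except for
\[
\ll\frac{Jx(\log\log x)^{1/2}}{(\log x)^{3/2}}=o\Big(\frac x{\log x}\Big)
\]
values of $\ell$. The series $U$ has $O(\sqrt x)$ terms of degree at most $t_0x+J$. So it contains none of the powers $q^{N+j}$, except for $O(J\sqrt x)$ values of $\ell$.

All the other $\ell$ satisfy \eqref{iso}. For these, $N>-1$ is an integer, because $q^N$ occurs in $A$.
\end{proof}

\section{Values of Hecke-Rogers series and infinite families}

We first prove Theorem \ref{general}, and then deduce Theorem \ref{family}.

\begin{proof}[Proof of Theorem \ref{general}]
Write $A_i=q^{-\kappa_i}\Theta_i+U_i$. Multiplication by an integral power of $q$ preserves the core and multiplies the value by an element of $K^\times$. So we may assume that $0\le\kappa_i<1$.

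Suppose that the theorem fails. Then there is a series
\[
A=\sum_i\xi_iA_i+\sum_l\eta_lV_l=\sum_nc(n)q^n
\]
with $A(1/p)=0$, where $\xi_i,\eta_l\in\OO_K$, not all $\xi_i$ vanish, and the $V_l\in\Z((q))$ are finitely many unary series. Since the cores are linearly independent, the series $\sum_{\kappa_i=\kappa}\xi_i\Theta_i$ are not all zero. Hence Lemma \ref{isolated} applies to $A$, and its constant $c$ is a nonzero element of $\OO_K$.

Let $a(n)$ be the sum of the absolute values of the coefficients of $q^n$ in all the $A_i$ and $V_l$. Then $|\tau c(n)|\ll a(n)$ for every embedding $\tau:K\to\C$. A sector sum has $O(y)$ terms of degree at most $y$, each of size $O(1)$. A unary series has $O(\sqrt y)$ such terms, each of size $O(\sqrt y)$. Thus $\sum_{n\le y}a(n)\ll y$ for $y\geq1$.

Choose $\varrho<1$ larger than $1/|p|$ and larger than the moduli of the conjugates of $p$ other than $p,\bar p$. With $J$ as in Lemma \ref{isolated},
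\[
\sum_{0\le N\ll x}\ \sum_{|j|>J}a(N+j)\varrho^{|j|}\ll\sum_{|j|>J}(x+|j|)\varrho^{|j|}\ll x\varrho^J.
\]
The inner sum therefore exceeds $\varrho^{J/2}$ for only $O(x\varrho^{J/2})=o(x/\log x)$ values of $N$. So for every large $x$ there is an $N$ that satisfies both \eqref{iso} and
\begin{equation}\label{tail}
\sum_{|j|>J}a(N+j)\varrho^{|j|}\le\varrho^{J/2}.
\end{equation}

For this $N$, consider the algebraic integer
\[
\Lambda=\sum_{n\le N}c(n)p^{N-n}=c+\sum_{j>J}c(N-j)p^j.
\]
Since $A(1/p)=0$, we also have $\Lambda=-\sum_{j>J}c(N+j)p^{-j}$, and so $|\Lambda|\ll\varrho^{J/2}$ by \eqref{tail}. If $\tau$ is an embedding with $\tau p\notin\{p,\bar p\}$, the first expression and \eqref{tail} give
\begin{equation}\label{conjugate}
|\tau\Lambda-\tau c|\ll\varrho^{J/2}.
\end{equation}
It follows that the norm of $\Lambda$ tends to zero as $x\to\infty$. Hence $\Lambda=0$ for large $x$.

If such an embedding $\tau$ exists, then \eqref{conjugate} now forces $\tau c=0$, a contradiction. If none exists, then all conjugates of $p$ have modulus $|p|$. In this case $\Lambda=0$ gives $c\in p^{J+1}\OO_K$, so $|\Nm c|\ge|p|^{J+1}$. This is false for large $x$.
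\end{proof}

We shall use Theorem \ref{general} through the following consequence.

\begin{lem}\label{quotient}
Let $\theta\in\Z[[q]]$ be a unary series, and let $h_1,\ldots,h_m$ be Laurent series convergent for $0<|q|<1$. Suppose that $\theta h_1,\ldots,\theta h_m$ are Hecke-Rogers series with linearly independent cores. Then $1,h_1(1/p),\ldots,h_m(1/p)$ are linearly independent over $\Q(p)$ for every Pisot base $p$.
\end{lem}

\begin{proof}
If $\sum_{i\geq1}\xi_ih_i(1/p)=\xi_0$ with all $\xi_i\in\Q(p)$, then
\[
\sum_{i\geq1}\xi_i(\theta h_i)(1/p)=\xi_0\theta(1/p)\in\mathcal U.
\]
Theorem \ref{general} gives $\xi_1=\cdots=\xi_m=0$, and hence $\xi_0=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{family}]
Combine Lemma \ref{Bcore} with the case $m=1$ of Lemma \ref{quotient}.
\end{proof}

\section{Values of Ramanujan's mock theta functions}

We begin by writing the known Hecke-Rogers identities in a form that displays their cores. We then prove Theorems \ref{indep} and \ref{main}. Sums without a stated range run over $n\ge0$. The multipliers are built from the unary series
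\[
E(q)=(q;q)_\infty,\qquad S(q)=\sum_{n\in\Z}(-1)^nq^{n^2},\qquad T(q)=\sum q^{n(n+1)/2}.
\]

The fifth order functions are
\begin{align*}
f_0&=\sum\frac{q^{n^2}}{(-q;q)_n},& f_1&=\sum\frac{q^{n^2+n}}{(-q;q)_n},\\
F_0&=\sum\frac{q^{2n^2}}{(q;q^2)_n},& F_1&=\sum\frac{q^{2n^2+2n}}{(q;q^2)_{n+1}},\\
\phi_0&=\sum q^{n^2}(-q;q^2)_n,& \phi_1&=\sum q^{(n+1)^2}(-q;q^2)_n,\\
\psi_0&=\sum q^{\binom{n+2}2}(-q;q)_n,& \psi_1&=\sum q^{\binom{n+1}2}(-q;q)_n,\\
\chi_0&=\sum\frac{q^n}{(q^{n+1};q)_n},& \chi_1&=\sum\frac{q^n}{(q^{n+1};q)_{n+1}}.
\end{align*}
The sixth order functions are $\gamma_6=R(e^{2\pi i/3};q)$ and
\begin{align*}
\phi_6&=\sum\frac{(-1)^nq^{n^2}(q;q^2)_n}{(-q;q)_{2n}},&
\psi_6&=\sum\frac{(-1)^nq^{(n+1)^2}(q;q^2)_n}{(-q;q)_{2n+1}},\\
\rho_6&=\sum\frac{q^{\binom{n+1}2}(-q;q)_n}{(q;q^2)_{n+1}},&
\sigma_6&=\sum\frac{q^{\binom{n+2}2}(-q;q)_n}{(q;q^2)_{n+1}},\\
\lambda_6&=\sum\frac{(-q)^n(q;q^2)_n}{(-q;q)_n},&
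2\mu_6&=1+\sum\frac{(-1)^nq^{n+1}(1+q^n)(q;q^2)_n}{(-q;q)_{n+1}}.
\end{align*}
Consider the double sum
\begin{equation}\label{D}
q^{-\kappa}\sideset{}{'}\sum_{\substack{n,j\in\Z\\|j+v|\le g|n+u|}}\sgn(n+u)\,\epsilon\,q^{a(n+u)^2-b(j+v)^2},\qquad\kappa=au^2-bv^2,
\end{equation}
in which the terms with $|j+v|=g|n+u|$ are halved. By the identities of Andrews \cite{And} for order five, and of Andrews and Hickerson \cite{AH} for order six, each series in the first column below equals \eqref{D} with the parameters in its row.
\[
\begin{array}{l|cccccc|c}
\text{series}&a&b&g&u&v&\epsilon&\kappa\\\hline
E(q)f_0&5/2&1&1&1/10&0&(-1)^j&1/40\\
E(q)f_1&5/2&1&1&3/10&0&(-1)^j&9/40\\
2E(q^2)(F_0-1)&5&1/2&2&1/5&1/2&(-1)^n&3/40\\
2E(q^2)F_1&5&1/2&2&2/5&1/2&(-1)^n&27/40\\
T(-q)\phi_0&5&3&1&1/5&1/6&(-1)^j&7/60\\
q^{-1}T(-q)\phi_1&5&3&1&2/5&1/6&(-1)^j&43/60\\
S(q)\psi_0&5/2&3/2&1&1/10&1/6&(-1)^j&-1/60\\
S(q)\psi_1&5/2&3/2&1&3/10&1/6&(-1)^j&11/60\\\hline
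T(q)\phi_6&3&1&1&1/6&0&(-1)^{n+j}&1/12\\
2q^{-1}T(q)\psi_6&3&1&1&1/2&0&(-1)^{n+j}&3/4\\
2S(q)\rho_6&3/2&1/2&1&1/2&1/2&(-1)^n&1/4\\
2S(q)\sigma_6&3/2&1/2&1&1/6&1/2&(-1)^n&-1/12\\
2T(q)\lambda_6&3/2&1&1&1/2&0&(-1)^{n+j}&3/8\\
2T(q)\mu_6&3/2&1&1&1/6&0&(-1)^{n+j}&1/24
\end{array}
\]
These identities are usually written with $n\geq0$, which amounts to folding the terms with $n<0$ onto the others. For instance, the first row becomes
\[
(q;q)_\infty f_0=\sum_{n=0}^\infty\sum_{|j|\le n}(-1)^jq^{n(5n+1)/2-j^2}(1-q^{4n+2}).
\]
For $F_0$ and $\psi_0$, the ranges in \cite{And} differ from ours by edge terms. These account for the theta functions $E(q^2)$ and $S(q)$ in Andrews' formulas for $E(q^2)F_0$ and $S(q)(1+2\psi_0)$.

Double sums for $\chi_0$ and $\chi_1$ were first stated by Zagier \cite{Zag}. We use those of Garvan \cite{Gar2}, which come from another conjugate Bailey pair. With
\[
W_v=-\sum_{\substack{n,j\in\Z\\3|j+v|<|n+1/6|}}\sgn(j+v)(-1)^{n+j}q^{\frac32(n+\frac16)^2-\frac{15}2(j+v)^2},
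\]
they read
\begin{equation}\label{W}
\begin{split}
E(q)(\chi_0-2)&=q^{-1/30}(W_{1/30}+W_{11/30}),\\
E(q)\chi_1&=q^{-19/30}(W_{7/30}+W_{17/30}).
\end{split}
\end{equation}

The seventh and tenth order functions are
\begin{gather*}
\F_0=\sum\frac{q^{n^2}}{(q^{n+1};q)_n},\quad
\F_1=\sum\frac{q^{(n+1)^2}}{(q^{n+1};q)_{n+1}},\quad
\F_2=\sum\frac{q^{n^2+n}}{(q^{n+1};q)_{n+1}},\\
\phi_{10}=\sum\frac{q^{\binom{n+1}2}}{(q;q^2)_{n+1}},\qquad
\psi_{10}=\sum\frac{q^{\binom{n+2}2}}{(q;q^2)_{n+1}},\\
X_{10}=\sum\frac{(-1)^nq^{n^2}}{(-q;q)_{2n}},\qquad
\chi_{10}=\sum\frac{(-1)^nq^{(n+1)^2}}{(-q;q)_{2n+1}}.
\end{gather*}
Put
\[
H_\pm(a,b,c)=\Big(\sum_{r,s\ge0}-\sum_{r,s<0}\Big)(\pm1)^{r+s}q^{a(r^2+s^2)+brs+c(r+s)}.
\]
The identities of Andrews \cite{And}, in the form given by Hickerson \cite{Hic}, and those of Choi \cite{Choi1,Choi2} can be written as follows; see also \cite{HM}.
\begin{equation}\label{H}
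\begin{aligned}
E(q)\F_0&=H_-(\tfrac32,4,\tfrac12),& S(q)\phi_{10}&=H_-(1,3,1),\\
q^{-1}E(q)\F_1&=H_-(\tfrac32,4,\tfrac52),& \qquad -q^{-2}S(q)\psi_{10}&=H_-(1,3,3),\\
E(q)\F_2&=H_-(\tfrac32,4,\tfrac32),& T(q)X_{10}&=H_+(2,6,1),\\
&&-q^{-5}T(q)\chi_{10}&=H_+(2,6,7).
\end{aligned}
\end{equation}
The last one is obtained from $T(q)(2-\chi_{10})=qH_+(2,6,-3)$ by shifting $r$ and $s$ by one.

\begin{proof}[Proof of Theorem \ref{indep}]
We claim that each double sum above equals $q^{-\kappa}\Theta$ for a finite sum $\Theta$ of sector sums, with no unary part.

In each row of the table, $ab$ is not a rational square and $a>bg^2$. So the sum in \eqref{D} consists of two sector sums in the variables $(n+u,j+v)$.

The form in $W_v$ has discriminant $45$ and is positive on the range of summation. Each $W_v$ in \eqref{W} consists of four sector sums, according to the signs of $n+\frac16$ and $j+v$. No term lies on a boundary ray.

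In \eqref{H}, the number $t=c/(2a+b)$ always lies strictly between $0$ and $1$. The exponent is $Q(r+t,s+t)-\kappa$, where $Q=ax^2+bxy+ay^2$ and $\kappa=c^2/(2a+b)$. The two ranges of summation are exactly the open first and third quadrants in the variables $(r+t,s+t)$. The discriminants are $7$, $5$ and $20$. This proves the claim.

The left side of each identity is a nonzero element of $\Z((q))$. Hence its core is nonzero, and all exponents of the core lie in $\kappa+\Z$. Grouping the identities by their multiplier $\theta$, we find the following values of $\kappa$.
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|l|l}
\theta&\text{functions}&\kappa\\\hline
E(q)&f_0,f_1,\chi_0,\chi_1,\F_0,\F_1,\F_2&\frac1{40},\frac9{40},\frac1{30},\frac{19}{30},\frac1{28},\frac{25}{28},\frac9{28}\\
S(q)&\psi_0,\psi_1,\rho_6,\sigma_6,\phi_{10},\psi_{10}&-\frac1{60},\frac{11}{60},\frac14,-\frac1{12},\frac15,\frac95\\
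T(q)&\phi_6,\psi_6,\lambda_6,\mu_6,X_{10},\chi_{10}&\frac1{12},\frac34,\frac38,\frac1{24},\frac1{10},\frac{49}{10}\\
E(q^2)&F_0,F_1&\frac3{40},\frac{27}{40}\\
T(-q)&\phi_0,\phi_1&\frac7{60},\frac{43}{60}
\end{array}
\]
In each row the numbers $\kappa$ are distinct modulo $\Z$. So the cores in a row have disjoint supports, and are linearly independent. Now apply Lemma \ref{quotient}. The functions $h_i$ to which it applies differ from those in the row by nonzero rational factors, powers of $q$ and additive rational constants. None of these changes affects the conclusion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{indep} covers twenty-three of the functions. There remain $\gamma_6$ and the seven functions of order three. Four of these are
\[
f=R(-1;q),\qquad\phi=R(i;q),\qquad\chi=R(e^{\pi i/3};q),\qquad\gamma_6=R(e^{2\pi i/3};q),
\]
and Theorem \ref{family} applies to them with $\lambda=1/3$ and $b=1$. The other four are
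\[
\psi=q\,g_3(q;q^4),\quad\omega=g_3(q;q^2),\quad\nu=g_3(iq^{1/2};q),\quad\rho=g_3(e^{2\pi i/3}q;q^2).
\]
In each of these cases, both the function $g_3(z;q^b)$ and the unary series $(z,z^{-1}q^b,q^b;q^b)_\infty$ lie in $\Z[[q]]$. By Lemma \ref{gcore}, with $q$ replaced by $q^b$ and $t=1/4$ or $1/2$, their product is a Hecke-Rogers series with nonzero core. Lemma \ref{quotient} finishes the proof.
\end{proof}

\end{document}
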